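\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Urs}{\mathcal{U}^{rs}}
\newcommand{\Mrs}{\mathcal{M}^{rs}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cut}[1]{\|#1\|_{\square}}

\begin{document}

\title[A short proof of the CLT for ERG]{A Short Proof of the Central Limit
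Theorem for Exponential Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the central limit theorem of Bianchi, Collet and
Magnanini for the number of edges in the edge-triangle model. One argument
covers the whole replica symmetric regime off the critical curve and its
endpoint, for both signs of the triangle parameter, and it includes the
convergence of the variance. We couple two copies of the model whose edge
parameters differ by order $1/n$, and we obtain a linear equation for the
difference of their average edge densities. Integrating its solution gives the
Gaussian moment generating function. The only probabilistic result about the
model that we quote is the law of large numbers of Chatterjee and Diaconis. The
proof extends to Hamiltonians with general subgraph densities.

\par\bigskip\noindent
{\it MSC 2020:} primary: 60F05, 05C80; secondary: 60J10, 82B20.
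\par\smallskip\noindent
{\it Keywords:} exponential random graphs, central limit theorem, linear
response, Dobrushin coupling, cavity method.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the fluctuations of the number of edges in
\emph{exponential random graphs}, the Gibbs measures on graphs whose Hamiltonian
is a linear combination of subgraph densities. The basic example is the
edge-triangle model. Its behavior at leading order was determined by Chatterjee
and Diaconis \cite{CD}: in the replica symmetric regime the graph is close to an
Erd\H{o}s--R\'enyi graph whose density solves a scalar variational problem.
Radin and Yin \cite{RY} showed that the solution is unique except on a curve,
which ends at a critical point.

The main theorem of Bianchi, Collet and Magnanini \cite{BCM} states that, away
from this curve and its endpoint, the number of edges satisfies a central limit
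theorem. Their argument uses the Yang-Lee theorem to pass to the limit in the
higher derivatives of the free energy. This requires a complex neighborhood free
of zeros of the partition function, which they infer from the analyticity of the
limiting free energy. That inference is the converse of the Yang-Lee theorem, and
the resulting exchange of limits was questioned in \cite{FLSZ}.

Later proofs use Stein's method. Fang, Liu, Shao and Zhao \cite{FLSZ} treated
positive interactions in the subcritical region, using the concentration
inequalities of Ganguly and Nam \cite{GN}, which rest on the mixing estimates of
Bhamidi, Bresler and Sly \cite{BBS}. Winstein \cite{W2} reached the supercritical
region by means of the metastable mixing theorem of Bresler, Nagaraj and Nichani
\cite{BNN} and the concentration inequalities derived from it in \cite{W1}.
Negative interactions in the Dobrushin region are covered by Liu, Liu and Lu
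\cite{LLL}, who combine two Stein equations with Poincar\'e and covariance
inequalities. These works also give rates of convergence, which are not part of
the theorem in \cite{BCM} and which we do not obtain. For the critical curve we
refer to \cite{MW}, and for the critical point to \cite{LSSX,MZ}.

We prove the theorem of \cite{BCM} in its full range of parameters (see
Theorem~\ref{thm_CLT}) by computing a first moment. The derivative of the
cumulant generating function of the number of edges is the average number of
edges at a shifted edge parameter. It is therefore enough to know how this
average responds to a shift of order $1/n$ (see
Proposition~\ref{prop_response}). We couple the original and the shifted graph
through a stationary pair of Glauber dynamics and linearize the update
probabilities. With absolute values, the linearization shows that the two graphs
differ in $O(n)$ edges on average. With signs, it gives a linear equation for the
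response. No Stein equation, mixing time, Poincar\'e inequality, correlation
inequality or complex analysis is needed.

The ingredients have precedents. The coupling is the one behind the comparison
theorem of Dobrushin and Vasershtein \cite{Dob,Vas}. Glauber dynamics were used to
compare exponential and Erd\H{o}s--R\'enyi random graphs in \cite{RR,W3}, and their
contraction on typical graphs is central to \cite{BBS,BNN}. The linearization
needs all degrees and codegrees to be near their typical values. For positive
interactions this is due to \cite{BNN}, and the proof we give is a one-vertex
version of their cavity argument. Reading the moment generating function off a
shift of the external field is classical, and is also the starting point in
\cite{BCM}. Our contribution is the observation that the signed form of the
comparison determines the response to first order, and that this alone yields the
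central limit theorem.

Section~\ref{sec_model} defines the models and quotes the law of large numbers,
and Section~\ref{sec_results} contains the statements.
Sections~\ref{sec_degrees}--\ref{sec_CLT} give the complete proof for the
edge-triangle model: we control degrees and codegrees in
Section~\ref{sec_degrees}, compute the response in Section~\ref{sec_response},
and integrate it in Section~\ref{sec_CLT}. Section~\ref{sec_general} is needed only
for the extension to general subgraph densities.

\section{Model and background}\label{sec_model}

Let $\cE_n$ be the set of the $N=\binom n2$ unordered pairs in $[n]=\{1,\dots,n\}$.
A graph on $[n]$ is an element $x$ of $\cA_n=\{0,1\}^{\cE_n}$. We write
$x_{ij}=x_{ji}$, set $x_{ii}=0$, and denote the number of edges by
$S_n(x)=\sum_{e\in\cE_n}x_e$. We also set
\[
I(u):=u\ln u+(1-u)\ln(1-u),\qquad \sigma(z):=\frac{e^z}{1+e^z}.
\]

\subsection{Exponential random graphs}
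For a finite simple graph $H$ with vertex set $V(H)$, edge set $\cE(H)$ and $E(H)$
edges, the homomorphism density is
\[
t(H,x):=n^{-|V(H)|}\sum_{\varphi:V(H)\to[n]}\ \prod_{ab\in\cE(H)}x_{\varphi(a)\varphi(b)}.
\]
Fix graphs $H_1,\dots,H_\ell$ with $E_r:=E(H_r)\ge1$, where $H_1$ is a single edge,
and let $\bb\in\R^\ell$. The Gibbs measure $\P_{n;\bb}$ gives $x\in\cA_n$ a
probability proportional to $e^{\cH(x)}$, where
\[
\cH(x):=n^2\sum_{r=1}^\ell\beta_r\,t(H_r,x).
\]
We write $X$ for the random graph. The associated scalar problem is to maximize
\begin{equation}\label{g_general}
g(u):=2\sum_{r=1}^\ell\beta_ru^{E_r}-I(u),\qquad u\in[0,1].
\end{equation}
Since $g'(0+)=+\infty$ and $g'(1-)=-\infty$, all maximizers lie in $(0,1)$. Replica
symmetry is proved in \cite{CD} under either of the conditions
\begin{equation}\label{rs}
\text{(a)}\quad\beta_2,\dots,\beta_\ell\ge0,\qquad\qquad
\text{(b)}\quad\sum_{r=2}^\ell|\beta_r|E_r(E_r-1)<2.
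\end{equation}
The result is expressed through the cut distance from a constant $p$,
\[
\cut{x-p}:=\frac1{n^2}\max_{A,B\subseteq[n]}\Big|\sum_{i\in A,\,j\in B}(x_{ij}-p)\Big|.
\]

\begin{theorem}[\cite{CD}, Thms.~3.2, 4.1 and 6.2]\label{thm_CD}
Assume one of the conditions \eqref{rs}, and that $g$ has a unique maximizer $p$.
For every $\eta>0$ there are $C,\gamma>0$ such that, for all $n$,
\[
\P_{n;\bb}\big(\cut{X-p}>\eta\big)\le Ce^{-\gamma n^2}.
\]
\end{theorem}

This law of large numbers locates $S_n$ only up to $o(n^2)$. It holds equally at
the critical point, where the fluctuations of $S_n$ are no longer of order $n$
(see \cite{LSSX}).

\subsection{Edge-triangle model}
Take $\ell=2$, let $H_2$ be a triangle, and put $h=2\beta_1$, $\alpha=6\beta_2$. If
$T(x)$ is the number of triangles in $x$, then
\[
\cH(x)=\frac\alpha nT(x)+hS_n(x),\qquad g(u)=\frac\alpha3u^3+hu-I(u).
\]
We write $\P_{n;\alpha,h}$ and $\E_{n;\alpha,h}$ for the measure and its expectation.
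One of the conditions \eqref{rs} holds whenever $\alpha>-2$.

\subsection{Phase diagram}
For $\alpha>-2$, the function $g$ has a unique maximizer $u^*(\alpha,h)$ except on a
curve $\Mrs$. This curve starts at, but does not contain, the critical point
$(\alpha_c,h_c)=(\frac{27}8,\ln2-\frac32)$ (see \cite{RY}, Prop.~3.2). As in
\cite{BCM}, we set
\[
\Urs:=\big((-2,+\infty)\times\R\big)\setminus\Mrs.
\]
The only property of $\Urs$ that we use is the uniqueness of the maximizer. We
abbreviate
\[
p:=u^*(\alpha,h),\qquad\lambda:=2\alpha p^2(1-p).
\]
The equation $g'(p)=0$ gives
\begin{equation}\label{fixed_point}
\sigma(h+\alpha p^2)=p,\qquad\sigma'(h+\alpha p^2)=p(1-p).
\end{equation}

\begin{lemma}\label{lemma_lambda}
If $(\alpha,h)\in\Urs\setminus\{(\alpha_c,h_c)\}$, then $|\lambda|<1$ and
$\partial_hu^*=p(1-p)/(1-\lambda)$.
\end{lemma}

\begin{proof}
If $-2<\alpha<0$, then $|\lambda|\le4\cdot\frac4{27}<1$. If $\alpha\ge0$, then
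$0\le\lambda\le1$, because $g''(p)=-\frac{1-\lambda}{p(1-p)}\le0$. Suppose $\lambda=1$.
Then $g''$ vanishes at the maximizer $p$, hence so does
$g'''(p)=\frac{2-3p}{p^2(1-p)^2}$. Thus $p=\frac23$, and $\lambda=1$ and
\eqref{fixed_point} give $(\alpha,h)=(\alpha_c,h_c)$, which is excluded. Finally, by
uniqueness, the maximizers at $(\alpha,h')$ tend to $p$ as $h'\to h$. The implicit
function theorem applied to $g'=0$ gives $\partial_hu^*=-1/g''(p)$.
\end{proof}

\section{Main results}\label{sec_results}

\begin{definition}
The \textbf{average} and the \textbf{variance of the edge density} are
\[
m_n(\alpha,h):=\frac{2\,\E_{n;\alpha,h}(S_n)}{n^2},\qquad
v_n(\alpha,h):=\partial_hm_n(\alpha,h)=\frac{2\operatorname{Var}_{n;\alpha,h}(S_n)}{n^2}.
\]
\end{definition}

The following is Thm.~3.6 of \cite{BCM} (Thm.~3.7 in the arXiv version).

\begin{theorem}[CLT for $S_n$]\label{thm_CLT}
Let $(\alpha,h)\in\Urs\setminus\{(\alpha_c,h_c)\}$. Under $\P_{n;\alpha,h}$, as
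$n\to+\infty$,
\[
V_n:=\sqrt2\,\frac{S_n-\frac{n^2}2m_n(\alpha,h)}n
\xrightarrow{\;\;\mathrm d\;\;}\cN(0,v(\alpha,h)),
\]
where
\[
v(\alpha,h):=\partial_hu^*(\alpha,h)=\frac{u^*(1-u^*)}{1-2\alpha(u^*)^2(1-u^*)}.
\]
Moreover, $v_n(\alpha,h)\to v(\alpha,h)$.
\end{theorem}

We deduce it from a statement about averages alone.

\begin{proposition}[Linear response]\label{prop_response}
Let $(\alpha,h)\in\Urs\setminus\{(\alpha_c,h_c)\}$. For every $\theta\in\R$,
\[
\lim_{n\to+\infty}n\Big[m_n\Big(\alpha,h+\frac\theta n\Big)-m_n(\alpha,h)\Big]
=\theta\,v(\alpha,h).
\]
\end{proposition}

\subsection{Extension to the general framework}
The method applies to arbitrary graphs $H_r$ in the two regions \eqref{rs}, which
are the replica symmetric regions described in \cite{BCM}. We make no claim
outside them.

\begin{theorem}[General CLT for $S_n$]\label{thm_gCLT}
Assume one of the conditions \eqref{rs}, and that the function \eqref{g_general}
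has a unique maximizer $p=u^*(\bb)$, with $g''(p)<0$. Under $\P_{n;\bb}$, as
$n\to+\infty$,
\[
\sqrt2\,\frac{S_n-\E_{n;\bb}(S_n)}n\xrightarrow{\;\;\mathrm d\;\;}\cN(0,v(\bb)),
\qquad v(\bb):=-\frac1{g''(p)}=\frac12\,\partial_{\beta_1}u^*(\bb),
\]
and the variances converge to $v(\bb)$.
\end{theorem}

\begin{remark}
The hypothesis $g''(p)<0$ holds wherever the limiting free energy
$f_{\bb}=\frac12\max g$ is analytic, as is assumed in \cite{BCM}. Indeed,
$u^*=\partial_{\beta_1}f_{\bb}$ is then differentiable, and differentiating
$g'(u^*)=0$ gives $g''(p)\,\partial_{\beta_1}u^*=-2$. The factor $\frac12$ in $v(\bb)$
comes from $h=2\beta_1$; it is missing from the general statement in the arXiv
version of \cite{BCM}.
\end{remark}

\section{Concentration of degrees and codegrees}\label{sec_degrees}

In Sections~\ref{sec_degrees}--\ref{sec_CLT} we fix
$(\alpha,h)\in\Urs\setminus\{(\alpha_c,h_c)\}$ and write
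$\P_n^\theta:=\P_{n;\alpha,h+\theta/n}$. A probability is \emph{exponentially small} if
it is at most $e^{-cn}$ for some $c>0$ and all large $n$. Define
\[
d_i(x):=\frac1n\sum_kx_{ik},\qquad L_{ij}(x):=\frac1n\sum_kx_{ik}x_{jk},
\]
and
\[
\cR_\eps:=\big\{x\in\cA_n:\ |d_i(x)-p|\le\eps\text{ and }|L_{ij}(x)-p^2|\le\eps
\text{ for all }i\ne j\big\}.
\]

\begin{proposition}\label{prop_regular}
For all $\theta\in\R$ and $\eps>0$, the probability $\P_n^\theta(X\notin\cR_\eps)$ is
exponentially small.
\end{proposition}

We compare the neighborhood of a vertex, given the rest of the graph, with a
random set whose weight depends only on its size.

\begin{lemma}\label{lemma_subset}
Let $w$ be continuous on $[0,1]$, and suppose that $p$ is the unique maximizer of
$w-I$. On the subsets $A$ of a set $\Omega$ of size $n-1$, consider the probability
measure $\nu(A)\propto e^{nw(|A|/n)}$. For every $\eps>0$ there is $c>0$ such that,
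for large $n$ and all $B\subseteq\Omega$,
\[
\nu\Big(\big||A\cap B|-p|B|\big|>\eps n\Big)\le e^{-cn}.
\]
\end{lemma}

\begin{proof}
We have $\binom{n-1}k=e^{-nI(k/n)+O(\ln n)}$ uniformly in $k$, so the probability
that $|A|/(n-1)$ differs from $p$ by more than $\eps/2$ is exponentially small.
Given its size, $A$ is uniform. By Hoeffding's inequality for sampling without
replacement \cite{Hoe}, $|A\cap B|$ differs from $|A||B|/(n-1)$ by more than
$\eps n/2$ with probability at most $2e^{-\eps^2n/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_regular}]
Let $w(u):=hu+\frac12\alpha pu^2$. Then
\[
w(u)-I(u)=g(u)+\frac{\alpha p^3}6-\frac\alpha6(u-p)^2(2u+p).
\]
If $\alpha\ge0$, this shows that $p$ is the unique maximizer of $w-I$. If $\alpha<0$,
the same is true because $w-I$ is strictly concave with derivative $g'(p)=0$ at
$p$. Let $\nu$ and $c$ be given by Lemma~\ref{lemma_subset} with $\eps/3$ in place of
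$\eps$, and choose $\eta>0$ with $2|\alpha|\eta\le c/2$.

Fix a vertex $i$. Let $A_i$ be its set of neighbors, let $\cF_i$ be generated by the
edges not containing $i$, and let $S(A)$ be the number of edges of $X$ inside $A$.
The event
\[
Q_i:=\Big\{\big|S(A)-\tfrac12p|A|^2\big|\le\eta n^2\text{ for all }
A\subseteq[n]\setminus\{i\}\Big\}
\]
belongs to $\cF_i$ and contains $\{\cut{X-p}\le\eta\}$. Since
$\P_n^\theta\le e^{|\theta|n}\,\P_n^0$, Theorem~\ref{thm_CD} shows that
$\P_n^\theta(Q_i^c)$ is exponentially small. The triangles at $i$ correspond to the
edges inside $A_i$, so
\[
\P_n^\theta(A_i=A\mid\cF_i)\propto
\exp\Big(\Big(h+\frac\theta n\Big)|A|+\frac\alpha nS(A)\Big).
\]
On $Q_i$ the exponent is within $|\theta|+|\alpha|\eta n$ of $nw(|A|/n)$, so this
conditional law is at most $e^{2|\theta|+cn/2}\,\nu$. Hence, for every
$\cF_i$-measurable set $B\subseteq[n]\setminus\{i\}$,
\[
\P_n^\theta\Big(\big||A_i\cap B|-p|B|\big|>\frac{\eps n}3\Big)
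\le\P_n^\theta(Q_i^c)+e^{2|\theta|-cn/2}.
\]
Take $B=[n]\setminus\{i\}$ and $B=A_j\setminus\{i\}$, and sum over $i\ne j$. Outside an
event of exponentially small probability, all the differences $|d_i-p|$ and
$|L_{ij}-pd_j|$ are at most $\eps/3+1/n$. For large $n$ this implies $X\in\cR_\eps$.
\end{proof}

\section{Linear response via a stationary coupling}\label{sec_response}

Fix $\theta\in\R$. Under $\P_n^\theta$, the conditional probability that the edge $e$
is present, given all the other edges, is
\[
\pi_e^\theta(x)=\sigma\Big(h+\frac\theta n+\alpha L_e(x)\Big).
\]
For $x,y\in\cA_n$ we set
\[
\Delta_e(x,y):=\pi_e^\theta(y)-\pi_e^0(x),\qquad D(x,y):=\sum_e|y_e-x_e|.
\]

\begin{lemma}[Coupling]\label{lemma_coupling}
There is a pair $(X,Y)$ with marginals $\P_n^0$ and $\P_n^\theta$ such that
\begin{equation}\label{stationarity}
\E\,D(X,Y)=\E\sum_e|\Delta_e(X,Y)|,\qquad
\E\big(S_n(Y)-S_n(X)\big)=\E\sum_e\Delta_e(X,Y).
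\end{equation}
\end{lemma}

\begin{proof}
Consider the following Markov chain on $\cA_n\times\cA_n$. From $(x,y)$, choose
$e\in\cE_n$ and $U\in[0,1]$ uniformly and independently, and replace $(x_e,y_e)$ by
$(\ind\{U\le\pi_e^0(x)\},\ind\{U\le\pi_e^\theta(y)\})$. The state space is finite, so
there is a stationary law; let $(X,Y)$ have this law. Each component is by itself
an irreducible Glauber dynamics, so the marginals are $\P_n^0$ and $\P_n^\theta$.

In one step, a given coordinate $(X_e,Y_e)$ is updated with probability $1/N$ and is
otherwise kept. Its law does not change, and therefore
\begin{equation}\label{one_edge}
(X_e,Y_e)\overset{\mathrm d}{=}
\big(\ind\{U\le\pi_e^0(X)\},\ \ind\{U\le\pi_e^\theta(Y)\}\big),
\end{equation}
with $U$ independent of $(X,Y)$. Thus $\E|Y_e-X_e|=\E|\Delta_e|$ and
$\E(Y_e-X_e)=\E\Delta_e$. Sum over $e$.
\end{proof}

In the rest of this section, $C$ and the constants implied by $O(\cdot)$ depend only
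on $\alpha$, $h$ and $\theta$.

\begin{lemma}[Linearization]\label{lemma_linear}
Let $\eps>0$, $n\ge1/\eps$ and $x,y\in\cR_\eps$. Then
\begin{gather}
\sum_e|\Delta_e|\le(|\lambda|+C\eps)D+Cn,\label{absolute}\\
\Big|\sum_e\Delta_e-\lambda\big(S_n(y)-S_n(x)\big)-p(1-p)\frac{\theta n}2\Big|
\le C\eps(D+n).\label{signed}
\end{gather}
\end{lemma}

\begin{proof}
By the mean value theorem and \eqref{fixed_point},
\[
\Delta_e=s_e\Big(\frac\theta n+\alpha\big(L_e(y)-L_e(x)\big)\Big),\qquad
0\le s_e=p(1-p)+O(\eps).
\]
With $z:=(x+y)/2$ we have the identity
\[
L_{ij}(y)-L_{ij}(x)=\frac1n\sum_{k\ne i,j}
\big[z_{jk}(y_{ik}-x_{ik})+z_{ik}(y_{jk}-x_{jk})\big].
\]
Therefore
\begin{equation}\label{linear}
\Delta_e=\frac{\theta s_e}n+\alpha\sum_fK_{ef}(y_f-x_f),
\end{equation}
where $K_{ij,ik}:=s_{ij}z_{jk}/n$ for distinct $i,j,k$, and all other entries of $K$
vanish. The matrix $K$ is non-negative. Since all degrees $d_i(x)$, $d_i(y)$ are
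within $\eps$ of $p$, its column $f=ik$ has sum
\[
\sum_eK_{ef}=\frac1n\sum_{j\ne i,k}\big(s_{ij}z_{jk}+s_{kj}z_{ji}\big)
=2p^2(1-p)+O(\eps).
\]
Summing \eqref{linear} over $e$, with and without absolute values, gives
\eqref{absolute} and \eqref{signed}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_response}]
Let $(X,Y)$ be as in Lemma~\ref{lemma_coupling}. By Lemma~\ref{lemma_lambda}, we can
fix $\eps>0$ with $C\eps\le(1-|\lambda|)/2$. By Proposition~\ref{prop_regular}, the
bounds \eqref{absolute} and \eqref{signed} hold for $(X,Y)$ outside an event of
exponentially small probability. Their left-hand sides are always $O(n^2)$, so
they hold in expectation up to an error $o(1)$.

The first identity in \eqref{stationarity} and \eqref{absolute} give
\[
\E D\le\frac{1+|\lambda|}2\,\E D+Cn+o(1),
\]
so that $\E D=O(n)$. The second identity and \eqref{signed} then give
\[
(1-\lambda)\,\E\big(S_n(Y)-S_n(X)\big)=p(1-p)\frac{\theta n}2+O(\eps n)+o(1).
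\]
The expectation on the left is $\frac{n^2}2[m_n(\alpha,h+\theta/n)-m_n(\alpha,h)]$.
Divide by $(1-\lambda)n/2$, and let $n\to+\infty$ and then $\eps\to0$.
\end{proof}

\section{Central limit theorem}\label{sec_CLT}

\begin{proof}[Proof of Theorem~\ref{thm_CLT}]
Let $\Lambda_n(\theta):=\ln\E_{n;\alpha,h}(e^{\theta V_n})$. Tilting $\P_{n;\alpha,h}$ by
$e^{\theta V_n}$ changes $h$ into $h+\sqrt2\,\theta/n$. By
Proposition~\ref{prop_response},
\[
\Lambda_n'(\theta)=\frac n{\sqrt2}
\Big[m_n\Big(\alpha,h+\frac{\sqrt2\,\theta}n\Big)-m_n(\alpha,h)\Big]
\longrightarrow\theta\,v(\alpha,h).
\]
The functions $\Lambda_n'$ are non-decreasing and converge pointwise, so they are
uniformly bounded on bounded intervals. Integrating from $0$, we get
$\Lambda_n(\theta)\to\theta^2v(\alpha,h)/2$ for all $\theta\in\R$. Convergence of the
moment generating functions implies convergence in distribution (see \cite{Bil},
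Sect.~30). It also makes $(V_n^2)_n$ uniformly integrable, so
$v_n(\alpha,h)=\E_{n;\alpha,h}(V_n^2)\to v(\alpha,h)$.
\end{proof}

\section{General subgraph densities}\label{sec_general}

We now work under the hypotheses of Theorem~\ref{thm_gCLT}. Let $\P_n^\theta$ be the
Gibbs measure of $\cH+\theta S_n/n$. For a function $\Phi$ on $\cA_n$, let
$\partial_e\Phi$ be its value with $x_e=1$ minus its value with $x_e=0$. Then
$\pi_e^\theta=\sigma(\theta/n+\partial_e\cH)$. Set
\[
\lambda:=2p(1-p)\sum_r\beta_rE_r(E_r-1)p^{E_r-2}=1+p(1-p)g''(p),
\]
and let $\bar\lambda$ be the same sum with $|\beta_r|$ in place of $\beta_r$. We have
$\bar\lambda<1$: under (a) because $\bar\lambda=\lambda$, and under (b) because
$2p(1-p)\le\frac12$. Constants may now depend on $\bb$, $\theta$ and the graphs $H_r$.

We use the standard counting lemma (see \cite{Lov}, Ch.~10): for a simple graph $F$
and sets $B_a\subseteq[n]$, $a\in V(F)$,
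\begin{equation}\label{counting}
\Big|\,n^{-|V(F)|}\sum_{\varphi\in\prod_aB_a}\ \prod_{ab\in\cE(F)}x_{\varphi(a)\varphi(b)}
-p^{E(F)}\prod_a\frac{|B_a|}n\,\Big|\le E(F)\,\cut{x-p}.
\end{equation}
To check it, replace the factors $x_{\varphi(a)\varphi(b)}$ by $p$ one at a time. Once
the other values of $\varphi$ are fixed, the remaining factors restrict
$(\varphi(a),\varphi(b))$ to a product set, so each replacement costs at most
$\cut{x-p}$.

\begin{proof}[Proof of Theorem~\ref{thm_gCLT}]
Let $\cR'_\eps:=\cR_\eps\cap\{x:\cut{x-p}\le\eps\}$, and take $n\ge1/\eps$.

\medskip\noindent\emph{Degrees and codegrees.}
Let $X^{(i)}$ be $X$ with the edges at $i$ removed, and redefine
$Q_i:=\{\cut{X^{(i)}-p}\le\eta\}\in\cF_i$. The removal changes the cut distance by at
most $2/n$, so $\P_n^\theta(Q_i^c)$ is again exponentially small. In $\cH(X)$, the maps
$\varphi$ that avoid $i$ give an $\cF_i$-measurable term, and those that take the value
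$i$ more than once give $O(1)$. For the maps that send only the vertex $b$ of $H_r$
to $i$, apply \eqref{counting} to $X^{(i)}$ and $F=H_r-b$, with $B_a=A_i$ for the
neighbors $a$ of $b$ and $B_a=[n]\setminus\{i\}$ otherwise. On $Q_i$ we find
\[
\P_n^\theta(A_i=A\mid\cF_i)\propto e^{nw(|A|/n)+O(\eta n+1)},\qquad
w(u):=\sum_r\beta_r\sum_{b\in V(H_r)}u^{\deg b}\,p^{E_r-\deg b}.
\]
The degrees of $H_r$ add up to $2E_r$. Under (a), the weighted AM-GM inequality
$u^dp^{E-d}-p^E\le\frac dE(u^E-p^E)$, which is an equality when $E=1$, gives
\[
(w-I)(u)-(w-I)(p)\le g(u)-g(p).
\]
Under (b), we have $\sum_b\deg b\,(\deg b-1)\le E_r(E_r-1)$, since the left-hand side
counts ordered pairs of adjacent edges. Hence $w''<2<I''$, while
$(w-I)'(p)=g'(p)=0$. In both cases $p$ is the unique maximizer of $w-I$. With $\eta$
small enough, the proof of Proposition~\ref{prop_regular} and
Theorem~\ref{thm_CD} show that $\P_n^\theta(X\notin\cR'_\eps)$ is exponentially small.

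\medskip\noindent\emph{Effect of one edge.}
Let $x\in\cR'_\eps$ and $f=ij$. Each map $\varphi$ contributes to $t(H_r,x)$ either zero
or a monomial in at most $E_r$ variables. Only $O(n^{|V(H_r)|-3})$ non-injective maps
involve $x_f$. An injective map that involves $x_f$ sends exactly one of the $2E_r$
oriented edges $(a,b)$ of $H_r$ to $(i,j)$. The operator $\partial_f$ deletes the factor
of this edge, and $\sum_e\partial_e$ then deletes each of the other $E_r-1$ factors in
turn. For every spanning subgraph $F$ of $H_r$ without the edge $ab$,
\[
n^{2-|V(F)|}\sum_{\varphi:\,\varphi(a)=i,\,\varphi(b)=j}\
\prod_{a'b'\in\cE(F)}x_{\varphi(a')\varphi(b')}=p^{E(F)}+O(\eps),
\]
by \eqref{counting} applied to $F-a-b$ with the sets $[n]$, $A_i$, $A_j$ and
$A_i\cap A_j$. Consequently
\begin{align*}
n^2\,\partial_ft(H_r,x)&=2E_r\,p^{E_r-1}+O(\eps),\\
n^2\sum_e\partial_e\partial_ft(H_r,x)&=2E_r(E_r-1)\,p^{E_r-2}+O(\eps),
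\end{align*}
and all terms of the last sum are non-negative. Since $g'(p)=0$, the first line
gives a constant $C_0>0$ such that
\begin{equation}\label{near_p}
|\pi_e^0(x)-p|\le C_0\eps,\qquad|\pi_e^\theta(x)-p|\le C_0\eps
\qquad\text{for all }e\text{ and all }x\in\cR'_\eps.
\end{equation}
Changing one edge of $x$ gives a graph in $\cR'_{3\eps}$. So the mean value theorem
yields $\pi_e^\theta(x)-\pi_e^0(x)=(p(1-p)+O(\eps))\,\theta/n$ and
\begin{equation}\label{columns}
\sum_e\partial_f\pi_e^0(x)=\lambda+O(\eps),\qquad
\sum_e|\partial_f\pi_e^0(x)|\le\bar\lambda+O(\eps).
\end{equation}

\medskip\noindent\emph{Interpolation between the coupled graphs.}
Add a third graph to the chain in Lemma~\ref{lemma_coupling}, whose coordinate $e$ is
updated to $\ind\{|U-p|\le C_0\eps\}$, and let $(X,Y,W)$ be stationary. The pair $(X,Y)$
still has the properties stated in that lemma. The graph $W$ has independent edges,
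each present with probability at most $2C_0\eps$. The analog of \eqref{one_edge} for
the triple, together with \eqref{near_p}, gives
\[
\P(X_e\ne Y_e,\ W_e=0)\le\P(X\notin\cR'_\eps)+\P(Y\notin\cR'_\eps).
\]
So, outside an event of exponentially small probability, $X$ and $Y$ lie in
$\cR'_\eps$, they differ only on edges of $W$, and no vertex has more than $3C_0\eps n$
neighbors in $W$. On this good event, pass from $X$ to $Y$ by changing one edge at a
time. All intermediate graphs $z^f$ lie in $\cR'_{(1+6C_0)\eps}$, and
\[
\Delta_e(X,Y)=\pi_e^\theta(Y)-\pi_e^0(Y)
+\sum_{f:\,X_f\ne Y_f}\partial_f\pi_e^0(z^f)\,(Y_f-X_f).
\]
Summing over $e$ and using \eqref{columns}, we obtain \eqref{signed}, and also
\eqref{absolute} with $\bar\lambda$ in place of $|\lambda|$. The proofs of
Proposition~\ref{prop_response} and Theorem~\ref{thm_CLT} now apply with this one
change, and give the variance $p(1-p)/(1-\lambda)=-1/g''(p)$. It equals
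$\frac12\partial_{\beta_1}u^*$ by the implicit function theorem, as in
Lemma~\ref{lemma_lambda}.
\end{proof}

\end{document}
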